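# Sampling Quadratic Differentials from the Masur–Veech Measure, with Applications to Ribbon Graphs and Random Multicurves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Masur–Veech measure is the natural probability measure on unit-area holomorphic quadratic differentials of genus $g$. Its volume and many of its large-genus statistics are known, but to our knowledge no sampler has been proved to run in time polynomial in $g$. We give one. It uses an expected number of arithmetic operations polynomial in $g$ and $\log(1/\varepsilon)$. With probability $1-\varepsilon$, its output differs from an exact sample by a piecewise affine map of distortion $\varepsilon$.

The main ingredient is a computable supersolution of the recursion for Kontsevich volumes, accurate within a polynomial factor for any number of faces. It also gives exact samplers, with polynomial expected cost, for (1) metric ribbon graphs with prescribed genus and perimeters, and (2) topological types of multicurves weighted by Mirzakhani's frequencies.

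## 1 Introduction

Fix $g\ge2$, and let $\mathcal Q_g$ be the moduli space of holomorphic quadratic differentials with simple zeros on closed Riemann surfaces of genus $g$. It has full measure in the cotangent bundle of the moduli space of curves. A point of $\mathcal Q_g$ is a flat surface with $4g-4$ cone points of angle $3\pi$ and transition maps $z\mapsto\pm z+c$. Period coordinates give $\mathcal Q_g$ a Lebesgue measure $\mathfrak m$.

**Theorem 1.1 (Masur [19], Veech [22]).** *The measure $e^{-\mathrm{area}}\mathfrak m$ is finite. Normalizing it, and rescaling surfaces to area one, gives a probability measure $\mathrm{MV}_g$ that is invariant and ergodic for the Teichmüller flow.*

**Teichmüller dynamics.** Experiments on flat surfaces commonly follow one long orbit of this flow, or of a discrete version of it [23]. The flow mixes exponentially [3]. However, the constants in that theorem depend on the genus, so it does not bound the required orbit length by a polynomial in $g$.

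**Problem 1.2 (Sampling flat surfaces).** *Given $g$ and $\varepsilon$, sample from $\mathrm{MV}_g$ to accuracy $\varepsilon$ at a cost polynomial in $g$ and $\log(1/\varepsilon)$.*

**Square-tiled surfaces.** The integer points of $\mathcal Q_g$ are surfaces glued from unit squares. Delecroix, Goujard, Zograf and Zorich counted them by a sum over stable graphs [10]. Aggarwal found the large-genus asymptotics of this sum [1], and [11] describes its typical term. The sum has superexponentially many terms, so it cannot be used directly for sampling. Surfaces with a single horizontal cylinder are simpler and also equidistribute [9], but that result gives no rate polynomial in the genus.

**Multicurves and ribbon graphs.** By [10], the same sum governs Mirzakhani's frequencies of long multicurves [21]. Its building blocks are Kontsevich's volumes of spaces of metric ribbon graphs [18]. For the related Weil–Petersson measure, Budd and Curien simulate surfaces of genus zero using a tree encoding [6]. Here the genus is unbounded.

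**Our contributions.** We solve Problem 1.2. We count operations on real numbers: arithmetic, comparison, logarithm, integer part, and drawing a uniform number in $[0,1]$. The constant $\pi$ is available. The integers that occur have polynomial expected length. We do not analyze finite-precision versions of the real operations.

**Theorem 1.3 (Main result).** *There is an algorithm that, given $g\ge2$ and $0<\varepsilon<1$, outputs a unit-area surface $S'\in\mathcal Q_g$ with the following property. It can be coupled with $S\sim\mathrm{MV}_g$ so that, with probability at least $1-\varepsilon$, some piecewise affine homeomorphism $S\to S'$ maps zeros to zeros and has derivative within $\varepsilon$ of $\pm I$. The expected number of operations is polynomial in $g$ and $\log(1/\varepsilon)$.*

The output is a rescaled square-tiled surface, described by its horizontal cylinders. The next two samplers are exact.

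**Theorem 1.4 (Metric ribbon graphs).** *Given $h\ge0$ and $n\ge1$ with $2h-2+n>0$, and $L\in\mathbb R_{>0}^n$, one can sample exactly from the normalized Kontsevich measure on ribbon graphs of genus $h$ with perimeters $L$. The expected number of operations is polynomial in $h+n$, uniformly in $L$.*

**Theorem 1.5 (Random multicurves).** *One can sample exactly the topological type of an integral multicurve in genus $g$, distributed according to Mirzakhani's frequencies, in an expected number of operations polynomial in $g$.*

Our proofs use that the zeros are simple. We leave the lower-dimensional strata, and the strata of Abelian differentials, open.

Several ingredients are borrowed. Sampling along a recursion goes back to Jerrum, Valiant and Vazirani [16]. Replacing exact counts by a supersolution is Huber's method for permanents [14]. The edge-removal recursion is from [4, 8]; see [2] for a version at the level of measures. The change of variable in Section 4.1 and the formulas in genus zero and one are classical [15]; see also [7]. The shape of our supersolution is the one-instanton approximation familiar from large-genus asymptotics [12].

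The closest earlier estimates are Aggarwal's [1] and the uniform asymptotics of Guo, Yang and Zagier [13]. They concern the size of the volumes. Our sampler needs an inequality at every step of the recursion, for a function that can be evaluated quickly.

Section 3 outlines the argument, and Sections 4–7 and Appendix A give the proofs.

## 2 Flat surfaces, cylinder diagrams, and ribbon graphs

Put $\chi=2g-2$ and $d=3\chi$. The letter $K$ denotes a positive quantity bounded by $2^{g^{O(1)}}$, which may change from line to line. Every object is counted with weight $1/|\mathrm{Aut}|$. Equivalently, one may number all half-edges and divide by the number of numberings.

Triangulate a surface of $\mathcal Q_g$ by saddle connections. The edge vectors satisfy one relation with coefficients $\pm1$ per triangle. The solution space has complex dimension $d$ and gives local coordinates on $\mathcal Q_g$.

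**Definition 2.1 (Integral surfaces).** A surface is *integral* if all its saddle connections have vectors in $\mathbb Z[i]$. We normalize $\mathfrak m$ so that this lattice has covolume one. Let $\tilde\pi_N$ give each integral surface the weight $N^{-d}e^{-\mathrm{area}/N}$, and let $\pi_N$ be its normalization.

**Definition 2.2 (Cylinder diagram).** A *diagram* $D$ is a trivalent ribbon graph with $d$ edges, possibly disconnected, together with a partition of its faces into $k$ pairs. Joining paired faces by annuli must give a connected surface. Let $C_D\subset\mathbb R_{>0}^d$ be the cone of edge lengths $\ell$ for which the two faces of each pair $e$ have the same perimeter $b_e$. Note that $\sum_eb_e=|\ell|_1$.

The horizontal saddle connections of an integral surface form a diagram. This identifies integral surfaces with choices of $D$, of $\ell\in C_D\cap\mathbb Z^d$, and of a height $H_e\in\mathbb Z_{\ge1}$ and a twist in $\mathbb Z/b_e$ for each cylinder. The area is $\sum H_eb_e$. Summing over heights and twists gives

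$$\tilde\pi_N(D,\ell)=N^{k-d}F(\ell/N),\qquad F(\ell)=\prod_e\frac{b_e}{e^{b_e}-1}.\tag{1}$$

Let $\nu$ be the measure on $\bigsqcup_DC_D$ with density $F$. Here Lebesgue measure on the span of $C_D$ is normalized by its integer points.

**Definition 2.3 (Kontsevich measure).** Let $m=2h-2+n\ge1$. Take Lebesgue measure on the edge lengths of connected trivalent ribbon graphs of genus $h$ with $n$ numbered faces. Disintegrate it with respect to Lebesgue measure on the perimeters $L$, and multiply by $2^m$. The result is $\mu_{h,n}(L)$, with total mass $V_{h,n}(L)$.

We have $V_{1,1}=L^2/48$ and $V_{0,3}=1$. In type $(0,3)$ there is one graph for each $L$. We give it mass one also on the null set of $L$ where it degenerates.

A *stable graph* $\Gamma$ is a connected graph, with loops and multiple edges allowed, whose vertices we call *pieces*. A piece $c$ has a genus $h_c\ge0$ and a degree $n_c\ge1$. We require $m_c=2h_c-2+n_c\ge1$ and $\sum_c m_c=\chi$. The components and the pairs of a diagram form a stable graph.

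**Proposition 2.4 (Decomposition of $\nu$).**

$$\nu=2^{1-\chi}\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\int\bigotimes_c\mu_{h_c,n_c}(b|_c)\prod_e\frac{b_e\,db_e}{e^{b_e}-1}.\tag{2}$$

*Proof.* Let $M_D:\mathbb Z^d\to\mathbb Z^k$ record the differences of paired perimeters. On one component, the perimeter vectors of integer edge lengths form the lattice of vectors with even sum. Indeed, the dual graph is connected and has a closed walk of length three. Since the stable graph is connected, the image of $M_D$ is also the lattice of vectors with even sum.

Thus a nonempty $C_D$ has dimension $d-k$, and its normalized Lebesgue measure is $2\,\delta(M_D\ell)\,d\ell$. Disintegrate this over the $b_e$. ∎

For $\xi$ uniform on $[-1,1]$, put $B(L,L';x)=\Pr(|L\xi+L'|>x)$. We use two random insertions.

- $\mathrm{Ins}_j$ picks a uniform point on a face of perimeter $x$. If $x>|L_1-L_j|$, it draws a chord of length $l=(L_1+L_j-x)/2$ to the point lying $L_1-l$ further along the face. Otherwise it attaches a stem of length $(|L_1-L_j|-x)/2$, ending in a loop of length $\min(L_1,L_j)$.
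- $\mathrm{Ins}$ joins uniform points on two faces of perimeters $x,y$ by an edge of length $(L_1-x-y)/2$.

**Proposition 2.5 (Edge removal).** *Let $m\ge2$ and $R=\{2,\dots,n\}$. Omitting types with $2h-2+n\le0$,*

$$\begin{aligned}\mu_{h,n}(L)={}&\sum_{j\in R}\int B(L_1,L_j;x)\,\mathrm{Ins}_j\,\mu_{h,n-1}(x,L_{R\setminus j})\,x\,dx\\&+\frac12\iint B(L_1,0;x+y)\,\mathrm{Ins}\Big[\mu_{h-1,n+1}(x,y,L_R)\\&\qquad+\sum_{\substack{h_1+h_2=h\\I\sqcup J=R}}\mu_{h_1,|I|+1}(x,L_I)\otimes\mu_{h_2,|J|+1}(y,L_J)\Big]xy\,dx\,dy.\end{aligned}\tag{3}$$

*Proof.* Mark a uniform point on the boundary of face $1$. If it lies on a loop or on the stem of a loop, delete that loop and its stem. Otherwise delete the edge containing it. Then smooth the bivalent vertices. Since $m\ge2$, no component becomes a bare circle. There are three cases.

1. A loop and stem are deleted, merging faces $1$ and $j$. This deletion is selected with probability $1$ if face $1$ is inside the loop, and $(L_1-x)/L_1$ otherwise.
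2. An edge between faces $1$ and $j$ is deleted. The probability is $(L_1+L_j-x)/(2L_1)$.
3. An edge with face $1$ on both sides is deleted, splitting that face. The probability is $(L_1-x-y)/L_1$.

These are the values of $B$ in (3). Change variables to the edge lengths of the smaller graph, the attachment points, and the deleted lengths. This has Jacobian one. In each case the prescribed perimeters determine the parameters of the insertion through a linear system of determinant $2$, which the normalization $2^m$ absorbs. The free attachment points contribute $x$ or $xy$. The factor $\frac12$ accounts for ordering the two new faces. ∎

For odd $a$ we have $\int_0^\infty B(L,L';x)\,x^a\,dx/a!=\mathbb E(L\xi+L')^{a+1}/(a+1)!$. Taking total masses in (3) therefore shows inductively that

$$V_{h,n}(L)=\sum_av_h(a_1,\dots,a_n)\prod_i\frac{L_i^{a_i-1}}{a_i!},$$

where the *labels* $a_i$ are odd positive integers with sum $3m$. The coefficients are nonnegative, with $v_0(1,1,1)=1$ and $v_1(3)=\frac18$. For $m\ge2$ they satisfy

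$$\begin{aligned}v_h(a)={}&\sum_{j\in R}a_j\,v_h(a_1+a_j-3,a_{R\setminus j})\\&+\frac12\sum_{p+q=a_1-3}\Big[v_{h-1}(p,q,a_R)+\sum v_{h_1}(p,a_I)\,v_{h_2}(q,a_J)\Big].\end{aligned}\tag{4}$$

## 3 Technical overview

### 3.1 From surfaces to cones

For $\log N$ polynomial in $g$ and $\log(1/\varepsilon)$, the measure $\pi_N$ is already close to the Masur–Veech measure. Given $(D,\ell)$, its heights are geometric and its twists are uniform on a finite torus. So it suffices to sample from $\nu$, which has an explicit density on a union of convex cones. The difficulty lies in choosing the cone, since there are superexponentially many and their volumes are unknown.

### 3.2 Sampling without exact volumes

If we knew the volumes $V$, then (3) would build a ribbon graph one insertion at a time. Computing them from (4) involves too many partitions of $3m$.

Suppose instead that a function $U$ satisfies the mass recursion with $\ge$ in place of $=$. Choose each move according to its $U$-weight, and abort with the unused probability. The weights telescope. A run that finishes is an exact sample, and a run finishes with probability $V/U$.

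### 3.3 Constructing the majorant

The usual large-genus approximation of $V$ is exponentially too large when there are many short faces. We therefore solve exactly all terms of (4) that do not lower the genus, by a formal change of variable, and approximate only the others. Each unit of genus then costs a factor $1+O(1/h)$. The total loss is at most $h^2$, for any number of faces.

### 3.4 Choosing the stable graph

The weight of a piece grows factorially in $m_c$, so stable graphs with one very large piece dominate. We sample the loops at the largest piece with their exact weights, and use crude bounds for all other edges. The factorial saving pays for these bounds.

## 4 A majorant for the Kontsevich volumes

**Theorem 4.1 (Majorant).** *There are symmetric coefficients $u_h(a)\ge0$, supported on $\sum a_i=3m$ and equal to $v_h(a)$ for $h\le1$, with the following properties.*

*(a) They satisfy (4) with $\ge$ in place of $=$.*

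*(b) For $h\ge1$, we have $v_h(a)\le u_h(a)\le h^2v_h(a)$.*

*(c) We have $u_h(a)\le\bar u_{m,n}:=2^n(3/2)^m(m+1)!$. If $h\ge1$ and $a+a'=6h$, then $v_h(a,a')\ge\frac16(3/2)^{2h}(2h-1)!$.*

*(d) Put $U_{h,n}(L)=\sum_au_h(a)\prod_iL_i^{a_i-1}/a_i!$. There are a power series $f(L)$ in five auxiliary variables and linear functionals $\Lambda_{h,n}$ such that*

$$U_{h,n}(L)=\Lambda_{h,n}\big(f(L_1)\cdots f(L_n)\big).$$

*The functional involves only monomials of degree $O(h+n)$. It, and $f$ up to that degree, can be computed in polynomially many operations.*

### 4.1 Genus zero and genus one

Let $t_1,t_3,\dots$ be formal variables. We work with power series in $t$ whose coefficients are Laurent polynomials in $w$. Write $\partial_a=\partial/\partial t_a$, taken at fixed $w$, and put

$$F_h=\sum_{n\ge1}\frac1{n!}\sum_av_h(a)\,t_{a_1}\cdots t_{a_n},\quad\nabla=\sum_aw^{-a-1}\partial_a,\quad\omega_h=\nabla F_h,\quad T=\sum_at_aw^a.$$

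Call a series *regular* if it contains only even nonnegative powers of $w$. Write $f\equiv f'$ if $f-f'$ is $w^2$ times a regular series. With $T'=\partial_wT$, the recursion (4) and its initial values become

$$w^2\omega_h\equiv T'\omega_h+\tfrac12\nabla\omega_{h-1}+\tfrac12\sum_{i=0}^h\omega_i\omega_{h-i}+\delta_{h0}\frac{t_1^2}2+\frac{\delta_{h1}}{8w^2}.$$

Put $Y=w^2-T'-\omega_0$. The case $h=0$ says that $Y^2\equiv0$. For $h\ge1$ we get

$$Y\omega_h\equiv\tfrac12\nabla\omega_{h-1}+\tfrac12\sum_{0<i<h}\omega_i\omega_{h-i}+\frac{\delta_{h1}}{8w^2}.\tag{5}$$

The series $Y^2/w^2$ is regular and equals $w^2$ at $t=0$. As a function of $w^2$, it therefore has a unique root $\rho=O(t)$. Set $z=w(1-\rho/w^2)^{1/2}$. Dividing by $w^2-\rho$ and taking a square root gives $Y=wz\eta$, where $\eta=1+O(t)$ is regular. Every series can be expanded in $z$ instead of $w$, and regularity means the same in both variables.

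Let $A=\int_0^zz^2\eta\,dz=A_3z^3+A_5z^5+\cdots$ and $\kappa=1/(3A_3)$. Then $\partial_wA=Y$, so the part of $A$ with positive powers of $w$ is $w^3/3-T$. Let

$$\phi_a=\sum_{0\le i<a/2}\binom{a/2}{i}\rho^iz^{a-2i}=\sigma_az+\theta_az^3$$

be the part of $w^a$ with positive powers of $z$. Here $\sigma_a$ is a polynomial in $\rho$, and $\theta_a$ is a polynomial in $\rho$ and $z^2$. Both have nonnegative coefficients.

The positive part of $\phi_a$ in $w$ is $w^a$. A series with only positive powers of $z$ is determined by its positive part in $w$, by induction on the degree in $t$. Hence $A=\phi_3/3-\sum t_a\phi_a$, which means

$$\rho=2\sum_at_a\sigma_a,\qquad A=\frac{z^3}3\Big(1-3\sum_at_a\theta_a\Big).\tag{6}$$

It follows that $\rho$, $\kappa$, $\phi_a$ and $1/A$ have nonnegative coefficients in $(t,z)$, and that $1/A\ge3\kappa z^{-3}$ coefficientwise. We also have

$$\partial_aA=-\phi_a,\qquad\partial_a\rho=2\kappa\sigma_a,\qquad\partial_b\phi_a=-\kappa\sigma_a\sigma_b/z.\tag{7}$$

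For the first identity, both sides have only positive powers of $z$ and the same positive part in $w$. The second is the coefficient of $z$ in the first, since $\partial_az=-\partial_a\rho/(2z)$. For the third, the difference of the two sides has only positive powers of $z$ and has zero positive part in $w$.

The binomial theorem gives, for odd $p\ge1$,

$$e_p:=\sum_aw^{-a-1}[z^p]\phi_a=wz^{-p-2}.$$

Below, inequalities between series in $w$ refer to their coefficients in $(t,w)$. In particular $e_p\ge0$. Write $f\succeq f'$ if the inequality holds for the nonpositive powers of $w$.

**Lemma 4.2 (Comparison).** *If $\omega$ contains only the powers $w^{-2},w^{-4},\dots$ and $Y\omega\succeq0$, then $\omega\ge0$.*

*Proof.* We have $w^2\omega\succeq(T'+\omega_0)\omega$. The series $T'+\omega_0$ is nonnegative and vanishes at $t=0$. Induct on the degree in $t$. ∎

**Lemma 4.3 (Low genus).** *We have $\partial_a\partial_b\partial_cF_0=\kappa\sigma_a\sigma_b\sigma_c$ and $F_1=\frac1{24}\log\kappa$.*

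*Proof.* Since $\omega_0=w^2-T'-\partial_wA$, (7) gives $\partial_a\partial_b\omega_0=\kappa\sigma_a\sigma_be_1$. This is the first claim. It implies $\partial_b\nabla\omega_0=\kappa\sigma_bw^2z^{-6}$. As $\nabla\omega_0$ vanishes at $t=0$, we obtain $\nabla\omega_0=w^2/(4z^4)-1/(4w^2)$. So (5) reads $Y\omega_1\equiv w^2/(8z^4)$.

The coefficient of $z^3$ in $\partial_aA=-\phi_a$ gives

$$\partial_a\log\kappa=\frac{[z^3]\phi_a}{A_3}-\frac53\,\frac{\sigma_aA_5}{A_3^2}.\tag{8}$$

Using $Y=wz(3A_3+5A_5z^2+\cdots)$, we find $Y\nabla\log\kappa\equiv3w^2/z^4$. Apply Lemma 4.2 in both directions. ∎

### 4.2 Higher genus

Let $\langle f\rangle=[z^0]f$ and $G_m=(m-1)!\,A^{-m}$. Define

$$\Phi_1=\log\kappa,\qquad\Phi_h=\langle G_{2h-2}\rangle\quad(h\ge2),\qquad\hat F_h=\frac{h^2}{6\cdot4^h}\Phi_h\quad(h\ge1),$$

and $\hat F_0=F_0$. Our majorant is $u_h(a)=\partial_{a_1}\cdots\partial_{a_n}\hat F_h|_{t=0}$. By Lemma 4.3, $u_1=v_1$. Giving $w$ degree $1$ and $t_a$ degree $3-a$ shows that $u_h$ is supported on $\sum a_i=3m$.

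**Lemma 4.4 (One derivative).** *Let $P$ be a product of $n\ge0$ of the $\phi_a$, and let $m\ge1$. Then*

$$\partial_b\langle PG_m\rangle\le\Big(1+\frac2{3m}\Big)\langle P\phi_bG_{m+1}\rangle.$$

*If $n\le1$, then also $\partial_b\langle PG_m\rangle\ge\langle P\phi_bG_{m+1}\rangle$.*

*Proof.* We have $\langle f\rangle=\operatorname{Res}_wf\,w\,dw/(w^2-\rho)$. Hence (7) gives

$$\partial_b\langle PG_m\rangle=\langle P\phi_bG_{m+1}\rangle+2\kappa\sigma_b\langle PG_mz^{-2}\rangle+\langle(\partial_bP)G_m\rangle.$$

In the expansion in $(t,z)$ we have $\partial_bP\le0$, $\sigma_bz\le\phi_b$ and $\kappa z^{-3}G_m\le G_{m+1}/(3m)$. These give the upper bound. The lower bound is clear for $n=0$. For $n=1$ it follows from $2\phi_az^{-2}\ge\sigma_a/z$. ∎

Consequently, for every $h\ge1$,

$$\langle\phi_aG_{2h-1}\rangle\le\partial_a\Phi_h\le\Big(1+\frac2{3h}\Big)\langle\phi_aG_{2h-1}\rangle.\tag{9}$$

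For $h\ge2$ this follows from Lemma 4.4. For $h=1$, both terms of (8) are nonnegative, and replacing $\frac53$ by $1$ there gives $\langle\phi_aG_1\rangle$.

For even $m\ge2$, put

$$S_m=\sum_{s\ge2}s\,\langle z^sG_m\rangle\,w^2z^{-s-4}=2\sum_{a,b}w^{-a-b-2}\langle\phi_a\phi_bG_m\rangle.$$

The two expressions agree because $e_pe_q=w^2z^{-p-q-4}$, and an even $s$ is an ordered sum of two labels in $s/2$ ways.

**Lemma 4.5 (Exact identity).** *For $h\ge2$, we have $Y\nabla\Phi_h\equiv S_{2h-2}$.*

*Proof.* Let $m=2h-2$. The formula in the proof of Lemma 4.4 gives

$$\nabla\Phi_h=\sum_{p\ge1}e_p\langle z^pG_{m+1}\rangle+2\kappa e_1\langle z^{-2}G_m\rangle.$$

The sum differs from $wz^{-2}G_{m+1}$ by $w/z$ times a regular series. Since $Y=wz\eta=(w/z)\,\partial_zA$, its product with $Y$ is congruent to

$$-w^2z^{-3}\partial_zG_m=\sum_{s\in2\mathbb Z}s\,\langle z^sG_m\rangle\,w^2z^{-s-4}.$$

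The terms with $s\le-4$ are congruent to zero. Since $\kappa\eta=1+O(z^2)$, the remaining part of $Y\nabla\Phi_h$ is congruent to $2w^2z^{-2}\langle z^{-2}G_m\rangle$. This cancels the term $s=-2$. ∎

### 4.3 Proof of Theorem 4.1

**Part (a).** Let $h\ge2$, $S=S_{2h-2}$ and $\hat\omega_i=\nabla\hat F_i$. Differentiation in $t$ preserves coefficientwise inequalities, so (9) and Lemma 4.4 give

$$\frac S2\le\nabla\nabla\Phi_{h-1}\le\Big(1+\frac2{3(h-1)}\Big)^2\frac S2.\tag{10}$$

For $0<i<h$, let $\beta_i=(2i-2)!\,(2h-2i-2)!/(2h-3)!$, so that $G_{2i-1}G_{2h-2i-1}=\beta_iG_{2h-2}$. By positivity,

$$\sum_{p+q=s}\langle z^pG_{2i-1}\rangle\langle z^qG_{2h-2i-1}\rangle\le\beta_i\langle z^sG_{2h-2}\rangle.$$

With (9) and $s\ge2$, this yields $\nabla\Phi_i\,\nabla\Phi_{h-i}\le\frac{25}9\beta_iS/2$. Therefore

$$\tfrac12\nabla\hat\omega_{h-1}+\tfrac12\sum_{0<i<h}\hat\omega_i\hat\omega_{h-i}\le\frac S{6\cdot4^h}\Big[\big(h-\tfrac13\big)^2+\frac{25}{216}\sum_{0<i<h}i^2(h-i)^2\beta_i\Big].$$

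For $i\le h/2$ we have $1/\beta_i=(2h-3)\binom{2h-4}{2i-2}\ge(h-1)6^{i-1}$. By symmetry, the last sum is at most $2(h-1)\sum_{i\ge1}i^26^{1-i}<4.1(h-1)$. So the bracket is at most $(h-\frac13)^2+\frac12(h-1)\le h^2$.

By Lemma 4.5, the $\hat\omega_h$ satisfy (5) with $\succeq$ in place of $\equiv$. This is (a).

**Part (b).** The inequality $v\le u$ follows from (a) by induction on $m$. For the other one, we show by induction that

$$\omega_h\ge\frac{\nabla\Phi_h}{6\cdot4^h}.\tag{11}$$

Equality holds for $h=1$. For $h\ge2$, (5) and (10) give $Y\omega_h\succeq\frac12\nabla\omega_{h-1}\ge S/(6\cdot4^h)$. Now apply Lemmas 4.5 and 4.2.

**Part (c).** If $\sum a_i=3m$, then $\langle\phi_{a_1}\cdots\phi_{a_n}G_m\rangle=3^m(m-1)!$ at $t=0$. For $h\ge1$, (9) and repeated use of Lemma 4.4 give

$$u_h(a)\le\frac{h^2}{6\cdot4^h}\cdot\frac53\cdot\frac m{2h-1}\cdot3^m(m-1)!\le4^{-h}3^m(m+1)!.$$

For $h=0$, some label equals $1$. Placing it first in (4) gives $v_0(a)\le3^mm!$ by induction. Since $4^{-h}=2^{n-m-2}$, the upper bound follows. The lower bound follows from (11), (9) and the lower bound in Lemma 4.4.

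**Part (d).** Substitute $t_a=\sum_i\epsilon_iL_i^{a-1}/a!$, so that $U_{h,n}(L)=[\epsilon_1\cdots\epsilon_n]\hat F_h$. Replace $\rho$ and $z^2$ by independent variables $r$ and $q$, and put

$$\sigma(L)=\sum_a\sigma_a\frac{L^{a-1}}{a!},\quad\theta(L)=\sum_a\theta_a\frac{L^{a-1}}{a!},\quad\tau=2\sum_i\epsilon_i\sigma(L_i),\quad M=\sum_i\epsilon_i\theta(L_i).$$

By (6), $\hat F_h$ is $[q^{3h-3}]\Psi_h(M)$ evaluated at the solution of $r=\tau(r)$. Here $\Psi_h$ is an explicit constant times $(1-3M)^{2-2h}$ for $h\ge2$, and $\Psi_1=-\frac1{24}\log(1-3M)$. Lagrange inversion gives

$$\hat F_h=[r^{-1}q^{3h-3}]\ \Psi_h(M)\,\frac{1-\partial_r\tau}{r-\tau},$$

expanded in the $\epsilon_i$. The right side is a power series in the three linear forms $\tau$, $\partial_r\tau$ and $M$. Set

$$f(L)=2\sigma(L)\,y_1+2\partial_r\sigma(L)\,y_2+\theta(L)\,y_3.$$

To extract $[\epsilon_1\cdots\epsilon_n]$, let $y_1,y_2,y_3$ act as derivatives in these three arguments, apply $\prod_if(L_i)$, and evaluate at zero. This defines $\Lambda_{h,n}$. It involves only degrees at most $n$ in $r$ and $y$, and at most $3h-3$ in $q$.

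For $h=0$, (6) and (7) give $\kappa=1/(1-\partial_r\tau)$ at $r=\rho$. Lemma 4.3 and Lagrange inversion then give

$$V_{0,n}(L)=2^{n-3}(n-3)!\,[r^{n-3}]\prod_i\sigma(L_i),$$

which has the required form. ∎

## 5 The sampling algorithm of Theorem 1.3

### 5.1 Description of the algorithm

**Input:** $g\ge2$ and $0<\varepsilon<1$. Put $N=\lceil2/\varepsilon\rceil^{g^C}$, for a sufficiently large absolute integer $C$.

**Output:** a unit-area surface in $\mathcal Q_g$.

1. **Choose a stable graph** and circumferences $b_e$.
2. **Choose a metric ribbon graph for each piece**, obtaining $(D,\ell)$.
3. **Round $N\ell$ to an integer point, and attach cylinders.**
4. **Output** the resulting surface, rescaled to area one.

Steps 1–3 may abort, in which case we restart from Step 1.

### 5.2 Step 1: Choose a stable graph

A *labeled stable graph* $(\Gamma,a)$ has an odd label on each half-edge, with sum $3m_c$ at each piece. If edge $e$ has labels $a_e,a_e'$, write $s_e=a_e+a'_e$. With $\zeta$ the Riemann zeta function, define

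$$W(\Gamma,a)=\frac1{|\mathrm{Aut}(\Gamma,a)|}\prod_cu_{h_c}(a|_c)\prod_e\frac{\zeta(s_e)(s_e-1)!}{a_e!\,a_e'!}.\tag{12}$$

Let $Z$ be the sum of these weights with $v$ in place of $u$. By (2), $\nu$ has mass $2^{1-\chi}Z$. Keeping only the graph with one piece and one loop, Theorem 4.1(c) gives

$$Z\ge\frac12\cdot\frac{(3/2)^\chi(\chi-1)!}6\cdot\frac{2^{3\chi-1}}{3\chi}=\frac{12^\chi(\chi-1)!}{72\chi}.\tag{13}$$

**Lemma 5.1 (Sampling stable graphs).** *There is a procedure of polynomial cost that returns each $(\Gamma,a)$ with probability $W(\Gamma,a)/E$ and otherwise aborts, where $E=O(12^\chi(\chi+1)!)$.*

*Proof.* For $s=a+a'$, put $\lambda(a,a')=\frac{4\zeta(s)}s\binom sa2^{-s}$. The binomial and negative binomial identities give

$$\lambda(a,a')\le2,\qquad\sum_{a'}\lambda(a,a')\le8,\qquad\sum_{a+a'=s}\lambda(a,a')=\frac{2\zeta(s)}s.$$

If each $u$ in (12) is replaced by its bound $\bar u$, the two products become $12^\chi\prod_c(m_c+1)!\prod_e\lambda(a_e,a'_e)$.

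We generate a graph with a distinguished *root* piece of maximal $m_c$. The other pieces are *minor*, and $j$ denotes the sum of their $m_c$.

1. Choose $0\le j<\chi$ and a sequence of $r\ge0$ minor pieces, with $1\le m_c\le\bar m:=\min(j,\chi/2)$ and $1\le n_c\le m_c+2$. Give their numbered half-edges positive integers summing to $3m_c$ at each piece. Choose a partial matching of these half-edges. Make all these choices jointly, with weight
$$(\chi-j+1)!\;\frac1{r!}\prod_c\frac{(m_c+1)!}{n_c!}\;2^{\#\text{pairs}}\,8^{\#\text{unmatched}}.$$
Let $E_0$ be the total weight.
2. Join each unmatched half-edge to the root. If it carries $a$, give the other end the label $a'\le3\chi$ with probability $\lambda(a,a')/8$. Abort with the unused probability.
3. Let $Q=3(\chi-j)-\sum a'$. Add at the root a sequence of $l\ge0$ oriented loops whose labels sum to $Q$. Each sequence has probability $\frac12\prod\lambda/(2^ll!)$. Abort with the unused probability.
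4. Abort unless the result is a labeled stable graph whose root has maximal $m_c$. Accept with probability $\prod_c(u/\bar u)\prod_{\text{pairs}}(\lambda/2)$, divided by the number of maximal pieces. Here $c$ runs over all pieces.

The probabilities in item 3 sum to

$$\tfrac12[x^Q]\exp\sum_{s\text{ even}}\frac{\zeta(s)x^s}s=\tfrac12[x^Q]\prod_{H\ge1}\Big(1-\frac{x^2}{H^2}\Big)^{-1/2}\le\frac{\sqrt2}2.$$

Indeed, the factor $H=1$ has coefficients at most one, and the other factors have product $\sqrt2$ at $x=1$.

Item 1 is a dynamic program over the number of pieces, their total $m_c$ and their total degree. Item 3 is a dynamic program over the number of loops and their total label. A rooted graph arises from $r!\,2^ll!\prod_{\text{minor}}n_c!/|\mathrm{Aut}|$ choices. Hence the output probabilities are $W/E$, with $E=2\cdot12^\chi E_0$.

It remains to bound $E_0=\sum_j(\chi-j+1)!\,X_j$, where $X_0=1$. The minor pieces have $M\le3j$ half-edges. Their partial matchings have total weight at most $y^M$, where $y=8+\sqrt{6j}$. So for $j\ge1$ and every $x>0$,

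$$X_j\le x^{-j}\exp\sum_{m\le\bar m}c_mx^m,\qquad c_m=(m+1)!\sum_{n\le m+2}\binom{3m-1}{n-1}\frac{y^n}{n!}.$$

We use two bounds:

$$c_m\le(m+1)!\,e^{2\sqrt{3my}},\qquad c_m\le8^m\max(m+1,y)^{m+2}.$$

Take $x=2/\bar m\le4/j$, and let $j$ be large. For $j^{0.6}\le m\le\bar m$, the first bound and Stirling's formula give $c_mx^m\le0.8^m$. For $m<j^{0.6}$, the second gives $c_mx^m\le4j^{1.2}(64j^{-0.4})^m$. The exponent is therefore $O(j^{0.8})$, and $X_j=O((0.55\,\bar m)^j)$ uniformly in $j$ and $\chi$.

If $j\le\chi/2$, then

$$(\chi-j)!\,(0.55j)^j\le1.5^j\,j!\,(\chi-j)!\le0.75^j\chi!.$$

If $j>\chi/2$, then

$$(\chi-j)!\,(0.275\chi)^j\le e\chi\,(0.275\chi)^\chi\le e\chi\,0.75^\chi\chi!.$$

Summing gives $E_0=O((\chi+1)!)$. ∎

To finish Step 1, draw for each edge an integer $H_e\ge1$ with probability proportional to $H_e^{-s_e}$. Rejection from the law $1/(H(H+1))$ does this with acceptance probability at least $\frac12$. Let $b_e$ be a sum of $s_e$ independent standard exponentials, divided by $H_e$. Then $b_e$ has density proportional to $b^{s_e-1}/(e^b-1)$.

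### 5.3 Step 2: Choose the ribbon graphs

For each piece we run $\mathrm{Trial}(h_c,b|_c)$ once. The procedure $\mathrm{Trial}(h,L)$ is defined recursively.

- If $m=1$, return an exact sample. In type $(0,3)$ the graph is determined by $L$. In type $(1,1)$ its three edge lengths are uniform subject to having sum $L_1/2$.
- If $m\ge2$, replace each $\mu$ on the right of (3) by the number $U$, and drop the insertions. This gives a measure on *moves*, a move being a term of (3) together with its new lengths. By Theorem 4.1(a), its mass is at most $U_{h,n}(L)$. Divide by $U_{h,n}(L)$ and draw a move, aborting with the unused probability. Run Trial on the one or two smaller instances. If they all succeed, apply the insertion. Otherwise abort.

**Lemma 5.2 (Trial: correctness).** *The output of $\mathrm{Trial}(h,L)$ has the subprobability law $\mu_{h,n}(L)/U_{h,n}(L)$.*

*Proof.* Induct on $m$. The probability of a move contains one factor $U$ for each smaller instance. The recursive call multiplies it by $\mu/U$. What remains is the right side of (3), divided by $U_{h,n}(L)$. ∎

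**Lemma 5.3 (Trial: number of operations).** *The expected cost of $\mathrm{Trial}(h,L)$ is polynomial in $h+n$, uniformly in $L$.*

*Proof.* There are at most $m$ calls, so it suffices to draw one move. By Theorem 4.1(d), we can expand each term of (3) in monomials in $x,y$. Their coefficients are nonnegative and their integrals are explicit.

The separating terms are indexed by exponentially many sets $I$. Their sum for fixed $h_1$ and $|I|$ is

$$(\Lambda\otimes\Lambda)\Big[(f(x)\otimes f(y))\prod_{i\in R}\big(f(L_i)\otimes1+1\otimes f(L_i)\big)\Big].$$

This is a computation with polynomials of degree $O(m)$ in twelve variables. Fixing whether $i\in I$ deletes one summand from its factor. We can therefore choose the type of term and the monomial, and then choose $I$ one element at a time.

It remains to draw the lengths. A density proportional to $x^py^q(L_1-x-y)$ is a Dirichlet law, obtained by sorting uniform numbers. For $x^pB(L_1,L_j;x)$, propose from the density proportional to $x^p$ on $[0,L_1+L_j]$ and accept with probability $B$. The acceptance rate is

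$$\frac{\mathbb E|L_1\xi+L_j|^{p+1}}{(L_1+L_j)^{p+1}}\ge\frac1{2(p+2)}.\qquad∎$$

### 5.4 Step 3: Round and attach cylinders

Number the half-edges of $D$ uniformly at random. Compute a basis of the lattice $\ker M_D\subset\mathbb Z^d$ in polynomial time [17]. The $\ell^1$ norms of its vectors sum to some $R_0\le K$. Round the coordinates of $N\ell$ in this basis down, obtaining $\ell^*$, and abort if $\ell^*\notin C_D$.

For each cylinder, of circumference $b_e^*$, draw a uniform twist in $\mathbb Z/b_e^*$. Draw a fresh height $H\ge1$ with probability proportional to $e^{-Hb_e^*/N}$, by inverting its distribution function.

**Lemma 5.4 (Short edges).** *For all $N\ge1$ and $x>0$, the mass of $\tilde\pi_N$ is at most $K$, and*

$$\tilde\pi_N(\min_i\ell_i\le x)\le Kx/N,\qquad\nu(\min_i\ell_i\le x)\le Kx.$$

*Proof.* There are at most $K$ diagrams, and $F(\ell)\le e^{-|\ell|_1/2}$. On a nonempty $C_D$, any $\ell_i$ can be completed to a set of $d-k$ edge lengths that determine the others. Sum (1) over these lengths, with or without the restriction $\ell_i\le x$. For $\nu$, integrate instead. ∎

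**Lemma 5.5 (Rounding).** *If $(D,\ell)$ has law proportional to $\nu$ and $N\ge K$, then Step 3 aborts with probability at most $K/N$. Conditioned on success, its output is within $K/N$ of $\pi_N$ in total variation.*

*Proof.* We have $|\log F(\ell)-\log F(\ell')|\le|\ell-\ell'|_1$. If all coordinates of $\ell^*$ exceed $R_0$, its rounding cell lies in $C_D$. The $\nu$-mass that rounds to $\ell^*$ is then within a factor $e^{R_0/N}$ of (1). By Lemma 5.4, the remaining points have mass at most $K/N$ on both sides. By (13), $\nu$ has mass at least $1/K$, so these bounds survive normalization. Heights and twists are drawn from their exact conditional law. ∎

## 6 Proofs of Theorems 1.3 and 1.4

### 6.1 Correctness

**Theorem 1.4.** Repeat Trial until it succeeds. By Lemma 5.2, the result is an exact sample.

**Theorem 1.3.** Summing over labels, Step 1 produces $(\Gamma,b)$ with subprobability density

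$$\frac1{E\,|\mathrm{Aut}\,\Gamma|}\prod_cU_{h_c,n_c}(b|_c)\prod_e\frac{b_e}{e^{b_e}-1}.$$

By Lemma 5.2, Step 2 replaces each $U$ by $\mu$. Comparing with (2), these two steps succeed with probability $Z/E$. On success, $(D,\ell)$ has law exactly proportional to $\nu$.

If $C$ is large, Lemma 5.5 puts the integral surface within $\varepsilon/2$ of $\pi_N$ in total variation. Proposition A.1, applied with $\varepsilon/2$, then gives the coupling with $\mathrm{MV}_g$.

### 6.2 Number of operations

**Theorem 1.4.** By Theorem 4.1(b), the expected number of trials is at most $\max(1,h^2)$. Lemma 5.3 bounds the expected cost of each.

**Theorem 1.3.** By (13) and Lemma 5.1, $E/Z=O(g^3)$. So the expected number of rounds is $O(g^3)$. Each round has expected cost polynomial in $g$ and $\log N=O(g^C\log(2/\varepsilon))$.

In both cases Wald's identity completes the proof. ∎

## 7 Random multicurves

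An integral multicurve is a sum $\sum H_e\gamma_e$ of disjoint simple closed geodesics with positive integer weights. Its topological type is the weighted stable graph $(\Gamma,H)$ obtained by cutting along it.

Mirzakhani [21] proved that, among multicurves of length at most $L$ on a closed hyperbolic surface of genus $g$, the proportion of each type converges as $L\to\infty$. The limit does not depend on the surface. By [10], it equals

$$\frac1{|\mathrm{Aut}(\Gamma,H)|}\int\prod_cV_{h_c,n_c}(b|_c)\prod_eb_e\,e^{-H_eb_e}\,db_e\tag{14}$$

up to a factor depending only on $g$.

**Proof of Theorem 1.5.** Repeat Steps 1 and 2 until they succeed. Output $\Gamma$ with the integers $H_e$ drawn in Step 1. Given the labels, $(H_e,b_e)$ has density proportional to $b_e^{s_e-1}e^{-H_eb_e}$. Repeating the calculation of Section 6.1 without summing over $H$ shows that the output has law proportional to (14). The cost was bounded in Section 6.2. ∎

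## A Equidistribution of integral surfaces

For fixed $g$, integral surfaces equidistribute as $N\to\infty$. We need to control the dependence on $g$.

**Proposition A.1.** *If $N\ge(2/\varepsilon)^{g^{C'}}$ for a large absolute constant $C'$, then a sample of $\pi_N$, rescaled to area one, admits the coupling with $\mathrm{MV}_g$ described in Theorem 1.3.*

*Proof.* Scale lengths by $N^{-1/2}$. Then $\tilde\pi_N$ is a Riemann sum for $\tilde{\mathfrak m}=e^{-\mathrm{area}}\mathfrak m$, with cells of volume $N^{-d}$. Its mass is at least $1/K$, by the proof of Lemma 5.5. We discard a set of small mass for both measures and compare the rest cell by cell.

*Degenerate surfaces.* Consider a saddle connection of scaled length less than $\delta$. Before scaling, its vector is $jv$, with $v\in\mathbb Z^2$ primitive and $j|v|<\delta\sqrt N$. The group $\mathrm{SL}_2(\mathbb Z)$ preserves $\tilde\pi_N$ and can send $v$ to $(1,0)$. By Lemma 5.4, the surfaces with such a connection have mass at most

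$$\sum_{0<|v|<\delta\sqrt N}\frac{K\delta}{|v|\sqrt N}\le K\delta^2.$$

Comparison with $\tilde\pi_{2N}$ shows that the surfaces of area greater than $1/\delta$ have mass at most $Ke^{-1/(2\delta)}$. Both sets are open, so letting $N\to\infty$ gives the same bounds for $\tilde{\mathfrak m}$.

Call a surface *thick* if it lies in neither set. Take $\delta=\varepsilon/K$, with this $K$ so large that the other surfaces have mass at most $\varepsilon/100$ times the total mass of $\tilde\pi_N$, under both measures.

*Delaunay coordinates.* Every surface has a Delaunay triangulation by saddle connections [20]. A triangulation is the unique Delaunay triangulation when the in-circle inequality holds strictly across every edge.

On a thick surface, every point is within $O(\delta^{-2})$ of a zero. To see this, place points at spacing $\delta$ along a shortest path to the set of zeros, stopping at distance $\delta$ from it. The open discs of radius $\delta/2$ around these points are disjoint. They are also embedded, since an overlap would give a closed geodesic, and hence a saddle connection, shorter than $\delta$. Now use the area bound.

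So Delaunay triangles have sides between $\delta$ and $O(\delta^{-2})$, and altitudes $\Omega(\delta^4)$. There are at most $K$ numbered triangulations with choices of signs. For each, choose a basis of the integer lattice with entries at most $K$. In the resulting $2d$ real coordinates, thick surfaces with their Delaunay triangulations lie in a cube $[-R,R]^{2d}$, where $R=K\delta^{-2}$.

*Cells meeting a wall.* The in-circle determinant of an edge is an integer polynomial of degree four in these coordinates. It is not identically zero. Indeed, the coordinate space is $\mathrm{GL}_2(\mathbb R)$-invariant, and four distinct points, three of them noncollinear, cannot remain concyclic under every linear map.

So the determinant has absolute value at least one somewhere on $\{0,\pm1,\pm2\}^{2d}$. By the Remez inequality of Brudnyi and Ganzburg [5], its absolute value is at most $\eta$ on at most a fraction $8d\,\eta^{1/4}$ of the cube. On a lattice cell containing one of its zeros, its absolute value is at most $KR^3/\sqrt N$. All such cells together therefore have volume at most

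$$KR^{2d}\big(R^3/\sqrt N\big)^{1/4}.$$

This also bounds their mass under both measures.

*The coupling.* Consider a remaining cell that contains a thick surface with its Delaunay triangulation. Across the cell, edge vectors change by at most $K/\sqrt N$. So this triangulation stays nondegenerate and strictly Delaunay throughout the cell. In particular, these cells do not overlap in $\mathcal Q_g$, except through changes of numbering and signs, which the weights $1/|\mathrm{Aut}|$ account for.

Any two surfaces in the cell are related by a piecewise affine map with derivative within $\alpha=K\delta^{-O(1)}/\sqrt N$ of $\pm I$. Their areas differ by at most $\alpha$. Hence the $\tilde{\mathfrak m}$-mass of the cell and the $\tilde\pi_N$-mass of its lattice point agree within a factor $e^\alpha$.

Couple the two normalized measures cell by cell. Rescaling to area one changes the derivatives by a factor $1+O(\alpha)$. The failure probability and the distortion are both at most $\varepsilon$ once $N\ge(K/\varepsilon)^{O(d)}$, which holds for large $C'$. ∎
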